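\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ks}{\operatorname{ks}}

\title{Half-periodic smoothings of simply connected four--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed simply connected topological four--manifold, with a point removed, has a smoothing made of a compact piece and a half-infinite chain of copies of one compact block. For Freedman's $E_8$ manifold the block is given explicitly by two words. Open sets of the same kind carry the three hyperbolic summands of the K3 surface, and any two homeomorphic closed simply connected smooth four--manifolds differ by replacing a smoothing of $\R^4$ of this kind. So Taubes's definiteness theorem does not extend to the open periodic ends introduced by Kato, and Kato's theorem on the non-periodicity of Casson handles in K3 does not extend to general blocks. Taubes's obstruction does survive for contractible manifolds: the large exotic $\R^4$s obtained from Donaldson's theorem admit no such description.
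\end{abstract}

\section*{Introduction}

\subsection{Earlier work on periodic ends}
Quinn showed that a closed connected topological four--manifold $Z$ can be smoothed away from a point \cite{Q}. The theorem does not say what the smooth structure looks like near that point, and gauge theory suggests that it is complicated. Call a one-ended smooth four--manifold \emph{end-periodic} if a neighborhood of its end is diffeomorphic to a neighborhood of an end of the universal cover of a smooth manifold homeomorphic to $S^1\times S^3$. Taubes proved the following (\cite{T}, see also \cite[Section 9.4]{GS}).

\begin{quote}
(T)\quad \emph{If a simply connected end-periodic four--manifold has definite intersection form, then the form is diagonalizable over $\Z$.}
\end{quote}
In particular no smoothing of the punctured $E_8$ manifold is end-periodic.

Kato \cite{K1} extended Taubes's analysis to periodic manifolds whose blocks are glued along three--manifolds \emph{with boundary}. The simplest Casson handle is of this kind. His aim was to measure the complexity of a smooth end by the growth of the tree of blocks from which it is built. He proposed two test cases: the open subset of the K3 surface which carries three hyperbolic summands, and the open sets which support a non-product $h$--cobordism. In \cite{K2} he proved that, for certain decompositions of the form of K3, the corresponding Casson handles are not of bounded type, and in particular are not periodic.

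On the constructive side, Bi\v zaca and Gompf built an exotic $\R^4$ from the simplest Casson handle \cite{BG}, and Eli has recently studied other periodic open two--handles \cite{E}. These are individual examples. The general methods for finding an end inside a given manifold, namely Casson's construction \cite{C} and Freedman's reimbedding \cite{F2,B}, allow the stages to grow without bound.

We show that periodic ends in Kato's sense suffice for the punctured manifolds $Z\setminus pt$ with $Z$ simply connected, and for both of his test cases. The only change from the simplest Casson handle is that consecutive blocks are glued along a handlebody which may have genus greater than one.

\subsection{Half-periodic manifolds}
Manifolds are oriented, and are smooth unless they are called topological. Corners are smoothed without comment.

Let $B$ be a compact connected four--manifold, and let $\partial_-B,\partial_+B\subset\partial B$ be disjoint compact connected three--manifolds, identified by an orientation reversing diffeomorphism. Take copies $B_n$ of $B$, glue $\partial_+B_n$ to $\partial_-B_{n+1}$, and put
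\[
B[k,\infty)=\bigcup_{n\ge k}B_n,\qquad B(-\infty,\infty)=\bigcup_{n\in\Z}B_n .
\]

\begin{defn}
$B$ is a \emph{block} if $B(-\infty,\infty)$ is contractible. An open four--manifold is \emph{half-periodic} if it is the interior of $K\cup B[0,\infty)$, where $B$ is a block, $K$ is compact and connected, and $\partial_-B_0$ is glued to a submanifold of $\partial K$.
\end{defn}

The kinky handle with one double point is a block, and for it $B[0,\infty)$ gives the simplest Casson handle. For any block, the compact manifold $B/(\partial_+B\sim\partial_-B)$ is homotopy equivalent to a circle. So it satisfies the cohomological conditions under which Kato sets up the Fourier--Laplace transform \cite[Sublemma 4.1]{K1}.

\subsection{Outline of the argument}
Let $M$ be a simply connected four--manifold built from handles of index at most two, whose boundary $\Sigma$ is a homology sphere. Freedman closes $M$ by adding a contractible topological manifold. We instead delete a closed set from $M$.

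The cocores of the two--handles are discs whose boundaries normally generate $\pi_1(\Sigma)$. This group is perfect, so each of these boundaries is homotopic to a product of commutators of conjugates of them. We realize the products as boundaries of new discs, by banding together parallel copies of the old ones. The union of $\Sigma$ with the new discs is again simply connected. Because the words are products of commutators, the meridians of the old discs can be made null-homotopic in the complement of the new ones.

The new boundaries represent the same elements of $\pi_1(\Sigma)$ as the old, so the same words can be used at every later step. The homotopies in $\Sigma$ become long, but they never have to be realized as part of the manifold. This is why the stages do not grow.

\subsection{Main results}

\begin{thm}\label{main}
{\rm(1)} For every closed simply connected topological four--manifold $Z$, the manifold $Z\setminus pt$ has a half-periodic smoothing.

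{\rm(2)} Let $X$ be a closed simply connected smooth four--manifold and $Q\subset H_2(X)$ a unimodular sublattice. Then there is a half-periodic open subset $U\subset X$, homeomorphic to a punctured closed simply connected manifold, such that $H_2(U)$ maps isomorphically onto $Q$.

{\rm(3)} Let $X_0$ and $X_1$ be homeomorphic closed simply connected smooth four--manifolds. Then there are half-periodic open subsets $R_i\subset X_i$ homeomorphic to $\R^4$, compact sets $P_i\subset R_i$, and a diffeomorphism $X_0\setminus P_0\to X_1\setminus P_1$ which maps $R_0\setminus P_0$ onto $R_1\setminus P_1$.

In each case the block is a boundary sum of copies of $S^1\times D^3$, and $\partial_\pm B$ are handlebodies.
\end{thm}

By (2), for every decomposition of the form of K3 into $-2E_8$ and three hyperbolic planes, the hyperbolic part is carried by a half-periodic smoothing of $3(S^2\times S^2)\setminus pt$. By (1), every definite unimodular form occurs on a simply connected half-periodic manifold, in contrast with (T). For $E_8$ the handlebodies have genus two, and the block is built from the substitution
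\[
x\mapsto[x,yxy^{-1}],\qquad y\mapsto x .
\]

The second theorem shows what remains of (T). Call a smoothing of $\R^4$ a \emph{Donaldson $\R^4$} if its end is diffeomorphic to the end of a one-ended simply connected manifold whose form is definite and not diagonalizable. The classical large exotic $\R^4$s are of this kind \cite[Section 9.4]{GS}.

\begin{thm}\label{obstruction}
Every contractible half-periodic manifold embeds in an end-periodic smoothing of $\R^4$. Consequently it contains no Donaldson $\R^4$ as an open subset. In particular no Donaldson $\R^4$ is half-periodic.
\end{thm}

All three parts of Theorem \ref{main} come from the next statement.

\begin{prop}\label{delete}
Let $M$ be a compact connected four--manifold whose boundary $\Sigma$ is an integral homology sphere. Let $E\subset M$ be a finite union of disjoint properly embedded discs whose boundaries normally generate $\pi_1(\Sigma)$. Then there is a half-periodic open subset $U\subset\interior M$ such that the inclusion $U\to M$ is a homotopy equivalence and $U$ has one end, homeomorphic to $S^3\times[0,\infty)$. It can be chosen to contain any given compact subset of $\interior M\setminus E$.
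\end{prop}

Section 1 shows how a self-embedding of a model handlebody defines an end. Section 2 constructs the self-embedding and proves Proposition \ref{delete}. Theorem \ref{main} is deduced in Section 3, the explicit block is given in Section 4, and Theorem \ref{obstruction} is proved in Section 5.

Several ideas are borrowed. The description of an open handle as the complement of a nested intersection is Casson's, and Proposition \ref{realize} below is a version of his finger move \cite{C}. The repeated use of commutator expressions in a perfect group is familiar from gropes \cite{Can}, and the set which we delete plays the role of Quillen's plus construction on $\Sigma$. The handle slides in Section 3 are those used for splitting along homology spheres \cite{FT,S} and for the cork theorem \cite{CFHS,M}. Without periodicity, Theorem \ref{main}(3) goes back to Casson and Freedman; see \cite{DF}.

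\subsection{Questions left open}
Our blocks are not kinky handles, so the results do not decide whether every Casson handle is exotic. The block in Theorem \ref{main} depends on the manifold. We do not know whether finitely many chains of one fixed block would serve in all cases. We also do not know whether Theorem \ref{obstruction} holds when $B(-\infty,\infty)$ is not assumed to be contractible.

\section{Ends defined by a self-embedding}

\subsection{The model}
Fix $r\ge1$ and $s\ge0$. Let $\Lambda\subset\R^3$ be a wedge of $s$ circles and $r$ arcs, with vertex $*$. Let $\delta_1,\dots,\delta_r$ be disjoint oriented discs such that $\delta_j$ meets $\Lambda$ only at the free end of the $j$th arc, which lies on $\partial\delta_j$. Let $G$ be a regular neighborhood of $\Lambda\cup\bigcup\delta_j$, and let $a_j\subset G$ be the properly embedded arc normal to $\delta_j$ at its center. Removing thin open tubes around the $a_j$ leaves a regular neighborhood $H$ of $\Lambda\cup\bigcup\partial\delta_j$. The handlebodies $G$ and $H$ have genus $s$ and $r+s$.

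The group $F=\pi_1(H,*)$ is free on $x_1,\dots,x_r,y_1,\dots,y_s$. Here $x_j$ is $\partial\delta_j$, based by the $j$th arc, and the $y_k$ are the circles of $\Lambda$. Let $J$ be the normal closure of the $x_j$. Then $\pi_1(G)=F/J$, and $J$ is freely generated by the elements
\begin{equation}\label{basis}
u\,x_j\,u^{-1},\qquad 1\le j\le r,\quad u\in\langle y_1,\dots,y_s\rangle .
\end{equation}

Put $N=G\times[0,1]$ and identify $H$ with $H\times\{0\}$. Let $\partial_-N$ be the closure of $\partial N\setminus H$. It is a copy of $G$ with $r$ one--handles attached, so it is also a handlebody of genus $r+s$. Put
\[
c_j=a_j\times[0,1],\qquad t_j=\partial c_j\subset\partial N\setminus H .
\]
We use three properties of $N$.

\begin{itemize}
\item[(N1)] $N$ is $H\times[0,1]$ with $r$ two--handles attached along curves parallel to the $\partial\delta_j$. The handles are the products $D^2\times c_j$ of the tubes with $[0,1]$.
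\item[(N2)] $N$ strongly deformation retracts onto $\partial_-N\cup\bigcup c_j$.
\item[(N3)] $N$ is aspherical, with fundamental group $F/J$.
\end{itemize}
For (N2), first retract $H\times[0,1]$ onto $(H\times\{1\})\cup(\partial H\times[0,1])$. Then retract each $D^2\times c_j$ onto $(D^2\times t_j)\cup(\{0\}\times c_j)$, and note that $D^2\times t_j\subset\partial_-N$.

\subsection{Admissible embeddings}
We regard $N$ as having a corner along $\partial H$ only. An orientation preserving embedding $f\colon N\to V$ into a four--manifold is \emph{neat} if $f^{-1}(\partial V)=H$ and $f(\partial_-N)$ is transverse to $\partial V$. Then $f(N\setminus\partial_-N)$ is open in $V$. We write $f_*$ for the homomorphism on $F$ induced by $f|H$.

\begin{defn}
A neat embedding $e\colon N\to N$ with $e(H)\subset\interior H$ and $e(*)=*$ is \emph{admissible} if
\begin{itemize}
\item[(a)] each $t_j$ is null-homotopic in $N\setminus e(N)$, and
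\item[(b)] the image of $e_*\colon F\to F$ lies in $J$.
\end{itemize}
\end{defn}

For an admissible $e$ we put
\[
\Omega=\bigcap_{n\ge0}e^n(N),\qquad B=N\setminus e(N\setminus\partial_-N),\qquad \partial_-B=\partial_-N,\qquad \partial_+B=e(\partial_-N),
\]
and we identify $\partial_-B$ with $\partial_+B$ by $e$. Then $e(\Omega)=\Omega$ and
\[
N\setminus\Omega=\bigcup_{n\ge0}e^n(B)=B[0,\infty).
\]

\begin{lem}\label{negligible}
Let $e$ be admissible and $f\colon N\to V$ neat. Then the inclusion $V\setminus f(\Omega)\to V$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Put $V_n=V\setminus fe^n(N\setminus\partial_-N)$, so that $V_{n+1}=V_n\cup fe^n(B)$. The union of the $V_n$ is $V\setminus f(\Omega)$, and each compact subset of the union lies in some $V_n$.

By (N2), $V$ strongly deformation retracts onto the union of $V_n$ with the discs $fe^n(c_j)$. By (a), $t_j$ bounds a singular disc in $B$. Since $\pi_2(N)=0$, the disc $c_j$ is homotopic to it in $N$, relative to the boundary. So the identity of $V$ is homotopic, relative to $V_n$, to a map into $V_{n+1}$.

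Any map $(D^k,S^{k-1})\to(V,V\setminus f(\Omega))$ sends $S^{k-1}$ into some $V_n$. It is therefore homotopic, relative to $S^{k-1}$, to a map into $V_{n+1}$. Thus the inclusion is a weak equivalence, and Whitehead's theorem applies.
\end{proof}

\begin{lem}\label{block}
If $e$ is admissible, then $B$ is a block.
\end{lem}

\begin{proof}
$B$ is connected, because $N$ retracts onto the union of $B$ with two--cells. Apply Lemma \ref{negligible} with $V=N$ and $f=e$. It shows that $N\setminus\Omega$ is aspherical with fundamental group $F/J$. By (b), the map $e\colon N\setminus\Omega\to N\setminus\Omega$ is trivial on $\pi_1$, so it is null-homotopic. Each inclusion $B[k,\infty)\subset B[k-1,\infty)$ is a copy of this map. Hence all the homotopy groups of $B(-\infty,\infty)$ vanish.
\end{proof}

\subsection{Simple connectivity at infinity}
We use Freedman's end theorem in the following form (\cite{F2}, \cite[Section 11.9]{FQ}).

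\begin{quote}
(F)\quad \emph{Let $U$ be a one-ended four--manifold without boundary. Suppose the end has arbitrarily small open neighborhoods which are simply connected and have the homotopy type of finite complexes. Then it has a neighborhood homeomorphic to $S^3\times[0,\infty)$.}
\end{quote}

\begin{prop}\label{criterion}
Let $M$ be a compact connected four--manifold with connected boundary $\Sigma$. Let $f\colon N\to M$ be neat and let $e$ be admissible. Suppose that for every $n\ge0$ the elements
\[
f_*e_*^n(x_1),\ \dots,\ f_*e_*^n(x_r)
\]
normally generate $\pi_1(\Sigma)$. Then $U=\interior M\setminus f(\Omega)$ is half-periodic with block $B$, the inclusion $U\to M$ is a homotopy equivalence, and $U$ has one end, homeomorphic to $S^3\times[0,\infty)$.
\end{prop}

\begin{proof}
Let $K$ be the closure of $M\setminus f(N)$, which is connected by (N2). Then $M\setminus f(\Omega)=K\cup B[0,\infty)$, and $U$ is its interior. The first two assertions follow from Lemmas \ref{block} and \ref{negligible}.

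The compact polyhedra $C_n=\Sigma\cup fe^n(N)$ decrease, and their intersection is $M\setminus U$. By (N1), $C_n$ is homotopy equivalent to $\Sigma$ with $r$ two--cells attached along the loops $f_*e_*^n(x_j)$. So $C_n$ is simply connected.

Choose decreasing open regular neighborhoods $W_n$ of $C_n$ in $M$, with $W_n$ inside the $2^{-n}$--neighborhood of $C_n$. The sets $M\setminus W_n$ are compact subsets of $U$, and every compact subset of $U$ lies in one of them. So the sets $W_n\cap U$ form a basis of neighborhoods of infinity in $U$.

Now $W_n\cap U$ is the interior of the manifold $W_n\setminus f(\Omega)$. Lemma \ref{negligible}, applied to $fe^n\colon N\to W_n$, gives
\[
W_n\cap U\simeq W_n\simeq C_n .
\]
These neighborhoods are therefore connected, simply connected and of finite homotopy type. The last assertion follows from (F).
\end{proof}

\section{Construction of admissible embeddings}

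\subsection{Embedding the model}

\begin{lem}\label{embed}
Let $V$ be a four--manifold and $O\subset\partial V$ a connected open set. Let $E=E_1\cup\dots\cup E_r$ be a union of disjoint properly embedded oriented discs with boundaries in $O$, and let $o\in O\setminus E$. Let $\iota\colon F\to\pi_1(O,o)$ be a homomorphism such that $\iota(x_j)$ lies in the conjugacy class of $\partial E_j$ for each $j$.

Then there is a neat embedding $f\colon N\to V$ with $f(H)\subset O$, $f(*)=o$ and $f_*=\iota$. Its image is a regular neighborhood of the union of $E$ and a graph in $O$, and can be taken inside any given open set containing $O\cup E$.
\end{lem}

\begin{proof}
Map $\partial\delta_j$ onto $\partial E_j$. By hypothesis this extends to a map $\Lambda\cup\bigcup\partial\delta_j\to O$ which induces $\iota$. Since $O$ has dimension three, we may take it to be an embedding. Extend it to a diffeomorphism from $H$ onto a regular neighborhood $H'$ of the image, compatible with the orientations of $N$ and $V$.

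The union of a thin collar $H'\times[0,\epsilon]$ with a thin tubular neighborhood of $E$ is $H'\times[0,\epsilon]$ with two--handles attached along copies of the $\partial E_j$. This is the description (N1) of $N$, except possibly for the framings. The handlebody $H$ has a meridian disc which meets its spine in just one point, on $\partial\delta_j$. Twisting along this disc fixes the spine, changes the $j$th framing by one, and changes no other framing. After such twists the framings agree, and $H\to H'$ extends to the required embedding.
\end{proof}

\subsection{Realizing a substitution}

\begin{defn}
A \emph{substitution} is an endomorphism $\varphi$ of $F$ such that $\varphi(x_i)\in[J,J]$ for all $i$ and $\varphi(y_k)\in J$ for all $k$.
\end{defn}

\begin{prop}\label{realize}
For every substitution $\varphi$ there is an admissible embedding $e$ with $e_*=\varphi$. Its block is diffeomorphic to $\natural^{r+s}(S^1\times D^3)$.
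\end{prop}

\begin{proof}
\emph{Step 1: new discs.} Write $\varphi(x_i)$ in the basis \eqref{basis} as
\[
\varphi(x_i)=\prod_{\alpha\in A_i}u_\alpha\,x_{j(\alpha)}^{\epsilon(\alpha)}\,u_\alpha^{-1},\qquad \epsilon(\alpha)=\pm1,
\]
where the $A_i$ are disjoint finite ordered sets. Since $\varphi(x_i)\in[J,J]$, each basis element has exponent sum zero. So we can divide $A_i$ into pairs $\{\alpha,\alpha'\}$ with
\begin{equation}\label{pairs}
j(\alpha)=j(\alpha'),\qquad u_\alpha=u_{\alpha'},\qquad \epsilon(\alpha)=-\epsilon(\alpha').
\end{equation}

For each $\alpha\in\bigcup A_i$ take a parallel copy $\delta_\alpha\subset G$ of $\delta_{j(\alpha)}$, with orientation multiplied by $\epsilon(\alpha)$. Make the copies disjoint, and order them along each arc $a_j$ so that the two members of each pair are adjacent.

Take also $r$ small disjoint oriented discs near $*$. Join the $i$th of them to each $\delta_\alpha$ with $\alpha\in A_i$ by a thin band, which follows the loop $u_\alpha$ and then the $j(\alpha)$th arc of $\Lambda$. The bands leave the small disc in the order of $A_i$, and we give them half twists where the orientations require it. They lie near $\Lambda$, so they miss the $a_j$. We choose them to be disjoint from each other and from $*$, and to meet the discs only at their ends.

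The result is a union $\Delta=\Delta_1\cup\dots\cup\Delta_r$ of disjoint embedded discs in $\interior G$. The curve $\partial\Delta_i$ lies in $\interior H$ and represents the conjugacy class of $\varphi(x_i)$. We regard $\Delta$ as a subset of $G\times\{0\}\subset\partial N$.

\emph{Step 2: each $t_j$ is null-homotopic in $\partial N\setminus\partial\Delta$.} Removing discs from a three--manifold does not change its fundamental group, and $N$ is a four-dimensional one--handlebody. Hence
\begin{equation}\label{iso}
\pi_1(\partial N\setminus\Delta)\cong\pi_1(\partial N)\cong\pi_1(N).
\end{equation}

The loop $t_j$ meets $\Delta$ transversely, once in each copy of $\delta_j$. Consider a pair $\{\alpha,\alpha'\}\subset A_i$ with $j(\alpha)=j$. Let $\sigma$ be the subarc of $a_j$ between $\delta_\alpha$ and $\delta_{\alpha'}$. Its interior misses $\Delta$. The intersections at its ends have opposite signs, so it meets $\Delta_i$ from the same side at both ends.

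Let $\tau$ be an arc in $\interior\Delta_i$ joining the ends of $\sigma$. It runs back along one band and out along the other. So the loop $\sigma\cup\tau$ represents $u_{\alpha'}^{-1}u_\alpha$ in $\pi_1(N)$, up to conjugacy, and this is trivial by \eqref{pairs}. Push the loop off $\Delta_i$ to the side of $\sigma$. By \eqref{iso} it is null-homotopic in $\partial N\setminus\Delta$. We can therefore move $\sigma$, without crossing $\Delta$, until it runs alongside $\tau$. We then push it through $\interior\Delta_i$. This homotopy of $t_j$ misses $\partial\Delta$ and removes the two intersection points.

After we have done this for every pair, the loop lies in $\partial N\setminus\Delta$. It is null-homotopic in $N$, since $t_j$ bounds $c_j$. By \eqref{iso} it is null-homotopic in $\partial N\setminus\Delta$.

\emph{Step 3: the embedding.} Push the interior of $\Delta$ into $N$. This gives a union $E$ of properly embedded discs, which is a product $\partial\Delta\times[0,\epsilon]$ in a collar of $\partial N$. Push the null-homotopies of Step 2 into this collar, keeping their boundaries $t_j$ fixed. They now miss $H\cup E$.

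Apply Lemma \ref{embed} with $V=N$, $O=\interior H$, $o=*$ and $\iota=\varphi$. For the open set take the complement of $\partial_-N$ and of the null-homotopies. The resulting embedding $e$ satisfies (a). It satisfies (b) because $e_*=\varphi$.

Finally, $e(N)$ is a regular neighborhood of the union of $E$ and a graph in $\partial N$. So $B$ is diffeomorphic to the exterior of $E$ in $N$. The discs of $E$ are pushed in from disjoint discs in the boundary, so removing each of them adds a one--handle to $N=\natural^s(S^1\times D^3)$.
\end{proof}

\subsection{Proof of Proposition \ref{delete}}
Put $\pi=\pi_1(\Sigma)$. Let $E_1,\dots,E_r$ be the given discs; if there are none, add a small trivial one. Choose $s$ and $\iota\colon F\to\pi$ so that $\iota(x_j)$ represents $\partial E_j$ and the $\iota(y_k)$ generate $\pi$.

Since $\iota$ is onto, $\iota(J)$ is a normal subgroup. It contains the $\iota(x_j)$, so $\iota(J)=\pi$. Since $\pi$ is perfect, also $\iota([J,J])=\pi$. We can therefore choose
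\[
\varphi(x_j)\in[J,J],\quad \varphi(y_k)\in J\qquad\text{with}\qquad \iota\varphi(x_j)=\iota(x_j),\quad \iota\varphi(y_k)=\iota(y_k).
\]
This defines a substitution with $\iota\varphi=\iota$, and hence $\iota\varphi^n=\iota$ for all $n$.

Realize $\varphi$ by an admissible $e$, using Proposition \ref{realize}. Realize $\iota$ by a neat $f$ whose image misses the given compact set, using Lemma \ref{embed}. Then $f_*e_*^n(x_j)=\iota(x_j)$ for all $n$, and Proposition \ref{criterion} applies.\qed

\section{Simply connected four--manifolds}
We prove the three parts of Theorem \ref{main} in turn. Its last sentence follows from Proposition \ref{realize} and the description of $\partial_-N$ in 1.A. We need two standard observations about handles.

\begin{itemize}
\item[(H1)] Let $W$ be simply connected and be built from $D^4$, or from a collar on a closed connected three--manifold, by attaching one--handles and two--handles. Then the boundaries of the cocores of the two--handles normally generate $\pi_1$ of the upper boundary. Indeed, in the dual decomposition these circles are the attaching circles of the two--handles, and all other handles have index at least three.
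\item[(H2)] Take a handle decomposition of a simply connected four--manifold, starting from $D^4$ or from a collar on its connected boundary. Let $Y$ be the level just above the one--handles. The attaching circles of the two--handles normally generate $\pi_1(Y)$. Create a cancelling pair of a two--handle and a three--handle. A slide of the new two--handle over an old one multiplies its attaching circle by a conjugate, which we may choose, of the old circle or of its inverse. So the new handle can be made to represent any conjugacy class in $\pi_1(Y)$. This can be done for any finite number of new handles.
\end{itemize}

\subsection{Punctured topological manifolds}
Freedman's classification says that a closed simply connected topological four--manifold is determined by its form and its Kirby--Siebenmann invariant $\ks\in\Z/2$. The invariant $\ks$ vanishes on smooth manifolds and is additive under gluing along closed three--manifolds. On a closed spin manifold it is one eighth of the signature. See \cite{F2} and \cite[Chapter 10]{FQ}.

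\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $Q$ be the form of $Z$. Attach two--handles to $D^4$ along a framed link with linking matrix $Q$, and call the result $M$. Its boundary $\Sigma$ is a homology sphere. By (H1) and Proposition \ref{delete}, $M$ contains a half-periodic $U$ whose one-point compactification $Z'$ is a closed simply connected topological manifold with form $Q$. If $Q$ is even, then $Z'$ is homeomorphic to $Z$.

In general $\ks(Z')$ equals the Rokhlin invariant $\mu(\Sigma)$. To see this, cut $M$ along a three--sphere in the topological collar of the end of $U$. This writes $M$ as a connected sum $Z'\,\sharp\,A$ with $\partial A=\Sigma$. The manifold $A$ is acyclic because $U\to M$ is a homotopy equivalence. Since $M$ is smooth, $\ks(Z')=\ks(A)$. Gluing $A$ to a smooth spin manifold bounded by $\Sigma$ shows that $\ks(A)=\mu(\Sigma)$.

Suppose $Q$ is odd. Then the characteristic sublink $C$ is not empty, and
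\[
\mu(\Sigma)=\tfrac18(\operatorname{sign}Q-C\cdot C)+\operatorname{Arf}(C)\pmod 2
\]
by \cite{Kap}. Tying a small trefoil in one component of $C$ changes $\mu(\Sigma)$ and preserves $Q$. So we can choose the link with $\ks(Z')=\ks(Z)$.
\end{proof}

\subsection{Summands of the intersection form}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take a handle decomposition of $X$ with one zero--handle and $p$ one--handles, and let $X^1$ be their union. By (H2), introduce $p$ new two--handles whose attaching circles represent the free generators of $\pi_1(X^1)$.

Let $v_1,\dots,v_q$ be a basis of $Q$. Represent each $v_i$ by a cycle $\sum_k n_{ik}h_k$ in the original two--handles $h_k$. Create one more cancelling pair for each $i$, and slide its two--handle algebraically $n_{ik}$ times over $h_k$. The resulting handle is a cycle in the handle chain complex, and it represents $v_i$.

Let $M\subset X$ be the union of $X^1$ with the $p+q$ new two--handles. Then $M$ is simply connected, and $H_2(M)$ is freely generated by the last $q$ handles. So $H_2(M)$ maps isomorphically onto $Q$. Since $Q$ is unimodular, $\partial M$ is a homology sphere. Now apply (H1) and Proposition \ref{delete}.
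\end{proof}

\subsection{Homeomorphic pairs}
We start from the usual picture of the middle level of an $h$--cobordism, due to Wall and Casson (\cite{W}, \cite[Lecture III]{C}; see \cite[Sections 9.2 and 9.3]{GS}). Let $X_0$ and $X_1$ be as in the theorem. Then there is a closed four--manifold $L$ containing two transverse families $S=S_1\cup\dots\cup S_n$ and $T=T_1\cup\dots\cup T_n$ of embedded two--spheres, $n\ge1$, with the following properties.
\begin{itemize}
\item Each family consists of disjoint framed spheres, and $S_i\cdot T_j=\delta_{ij}$.
\item Surgery on $S$ gives $X_0$, and surgery on $T$ gives $X_1$.
\item $S\cup T$ is connected and its complement is simply connected.
\end{itemize}
The last property is arranged by finger moves. Let $P$ be a regular neighborhood of $S\cup T$. If $S\cap T$ has $n+2k$ points, then $\pi_1(P)$ is free of rank $b=2k-n+1$.

\begin{lem}\label{weight}
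$\pi_1(\partial P)$ is normally generated by $b$ elements, and these form a basis of $H_1(\partial P)\cong\Z^b$.
\end{lem}

\begin{proof}
The plumbing $P$ is determined by the signed pattern of intersections. So, as in \cite{C}, we may assume here that $S\cup T$ is obtained from the standard spheres in $n(S^2\times S^2)$ by $k$ finger moves. Adding the $k$ Whitney discs to $P$ as two--handles gives a regular neighborhood of the union of the standard spheres and the $k$ finger arcs. Its boundary is a connected sum of $k-n+1$ copies of $S^1\times S^2$.

The quotient of $\pi_1(\partial P)$ by the $k$ Whitney circles is the fundamental group of the cobordism formed by these handles. It is therefore a quotient of a free group of rank $k-n+1$. So $\pi_1(\partial P)$ has $b$ normal generators. They generate $H_1(\partial P)$, which maps onto $H_1(P)=\Z^b$, and hence they form a basis.
\end{proof}

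\begin{proof}[Proof of Theorem \ref{main}(3)]
Build $L\setminus\interior P$ from a collar on $\partial P$ without zero--handles, and with $p$ one--handles. The level above the one--handles is $Y=\partial P\,\sharp\,p(S^1\times S^2)$. By (H2), introduce $b+p$ new two--handles which represent the elements of Lemma \ref{weight} and the $p$ new free generators. Let $W$ be the union of the collar, the one--handles and these new handles. It is simply connected.

The new attaching circles form a basis of $H_1(Y)=\Z^{b+p}$. So they have dual closed surfaces, and their meridians are null-homologous in their complement. The complement therefore has the same first homology as $Y$, and the surgery kills it. Thus the upper boundary $\Sigma$ of $W$ is a homology sphere.

Let $P_0$ and $P_1$ be obtained from $P$ by surgery on $S$ and on $T$ respectively. Then $X_i=P_i\cup(L\setminus\interior P)$. Put $M_i=P_i\cup W\subset X_i$. By general position every loop in $P_i$ can be moved into $P\setminus(S\cup T)$, and so into $\partial P$. Hence $M_i$ is simply connected. Its Euler characteristic is
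\[
\chi(M_i)=\chi(P)-2n-p+(b+p)=(1-b+2n)-2n+b=1,
\]
and its boundary is connected. It follows that $M_i$ is contractible.

By (H1), the cocores of the two--handles of $W$ satisfy the hypothesis of Proposition \ref{delete}. In its proof we can take $f(N)\subset W\setminus\partial P$, and so we can use the same $e$ and $f$ for $M_0$ and $M_1$. Put $R_i=\interior M_i\setminus f(\Omega)$. This is half-periodic and contains $P_i$. Its one-point compactification is a homotopy sphere, so $R_i$ is homeomorphic to $\R^4$. The identity of $L\setminus P$ is the required diffeomorphism.
\end{proof}

\section{An explicit block of genus two}

\subsection{A substitution for the binary icosahedral group}
Take $r=s=1$, write $[a,b]=aba^{-1}b^{-1}$, and define
\begin{equation}\label{subst}
\varphi(x)=[x,yxy^{-1}],\qquad\varphi(y)=x .
\end{equation}
This is a substitution. Similar sequences of commutators are used in \cite{BWW} to recognize finite solvable groups.

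Here $G$ is a solid torus, and the disc $\Delta$ of Proposition \ref{realize} is a band sum of four parallel copies of $\delta_1$. They correspond to the factors $x$, $yxy^{-1}$, $x^{-1}$, $yx^{-1}y^{-1}$, and they lie along $a_1$ in the order $1,3,2,4$. The second and fourth bands go once around $G$. The circle $e(y)$ goes once around $a_1$. Any such choice of bands and circle will do. Fix one, and call the resulting block $B_*$. It is diffeomorphic to $\natural^2(S^1\times D^3)$, and $\partial_\pm B_*$ are handlebodies of genus two.

The fundamental group of the Poincar\'e sphere is $SL_2(\mathbb F_5)$, and every non-central element normally generates it. Its quotient $PSL_2(\mathbb F_5)$ acts doubly transitively on the six points of the projective line. An element of order five has exactly one fixed point, and an element of order three has none. Call a pair $(a,g)$ in $PSL_2(\mathbb F_5)$ \emph{good} if $a$ has order five and $g$ moves the fixed point of $a$.

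\begin{lem}\label{good}
If $(a,g)$ is good, then so is $([a,gag^{-1}],a)$.
\end{lem}

\begin{proof}
The elements $a$ and $b=gag^{-1}$ have different fixed points. After conjugation,
\[
a=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\q&1\end{pmatrix},\qquad
[a,b]=\begin{pmatrix}1+pq+p^2q^2&-p^2q\\pq^2&1-pq\end{pmatrix},
\]
with $p,q\ne0$. Since $b$ is conjugate to $a$, the ratio $-q/p$ is a square in $\mathbb F_5$. So $q=\pm p$ and $p^2q^2=1$. The trace of $[a,b]$ is then $3=-2$, and its lower left entry is not zero. Hence $[a,b]$ has order five in $PSL_2(\mathbb F_5)$, and its fixed point is not the unique fixed point of $a$.
\end{proof}

Suppose $\iota\colon F\to SL_2(\mathbb F_5)$ sends $(x,y)$ to a lift of a good pair. By Lemma \ref{good} and induction, so does every $\iota\varphi^n$. Thus $\iota\varphi^n(x)$ is a normal generator for all $n$, which is the hypothesis of Proposition \ref{criterion}.

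\subsection{Three examples}

\begin{exmp}[The $E_8$ manifold]\label{E8}
Let $M$ be the $E_8$ plumbing. Its boundary is the Poincar\'e sphere. The three legs of the graph have one, two and four vertices. The meridians of their end vertices are the singular fibers of multiplicities two, three and five, and they have these orders in $PSL_2(\mathbb F_5)$. Let $E$ be the cocore of the two--handle at the end of the longest leg. Let $\iota(x)$ be its boundary, and let $\iota(y)$ be the meridian at the end of the leg with two vertices. This pair is good for any choice of base paths. Removing $f(N)$ removes the two--handle and leaves the $E_7$ plumbing. So the interior of
\[
(E_7\text{ plumbing})\ \cup\ B_*\ \cup\ B_*\ \cup\ \cdots
\]
is a smoothing of Freedman's punctured $E_8$ manifold.
\end{exmp}

\begin{exmp}[The fake projective plane]
Let $M$ be the trace of $+1$ surgery on the right-handed trefoil. Its boundary is again the Poincar\'e sphere, and the boundary of the cocore is the singular fiber of multiplicity five. Take this for $\iota(x)$, and the fiber of multiplicity three for $\iota(y)$. By 3.A, the interior of $D^4\cup B_*\cup B_*\cup\cdots$ is then a smoothing of ${*}\mathbb{CP}^2\setminus pt$. Here ${*}\mathbb{CP}^2$ is the manifold with form $(1)$ and $\ks=1$.
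\end{exmp}

\begin{exmp}[The K3 surface]
The elliptic K3 surface $w^2=z^3+t^5(t^2-1)$ has fibers of type $II^*$ over $0$ and $\infty$. Each consists of an $E_8$ configuration of spheres and a ninth sphere, which meets the end of the longest leg once. Remove open neighborhoods of the two $E_8$ configurations and of a generic arc joining them. What remains is a manifold $M$ whose form is the sum of three hyperbolic planes, and whose boundary is a connected sum of two Poincar\'e spheres.

The two ninth spheres give disjoint discs in $M$. Their boundaries are the curves $\iota(x)$ of Example \ref{E8} in the two summands. So $\pi_1(\partial M)$ dies in $M$, and van Kampen's theorem shows that $M$ is simply connected. Take $r=s=2$ and apply \eqref{subst} to each pair $(x_i,y_i)$. Proposition \ref{criterion} gives a half-periodic smoothing of $3(S^2\times S^2)\setminus pt$ inside K3.
\end{exmp}

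\begin{rem}
Freedman's theory enters Example \ref{E8} only to identify the homeomorphism type. Sections 1 and 2 show directly that this is a smooth spin manifold of signature $\pm8$ which is simply connected at infinity. By Rokhlin's theorem its end is not diffeomorphic to $S^3\times[0,\infty)$. This is an elementary construction of a fake end of the kind obtained in \cite{F1}.
\end{rem}

\section{Doubling and Taubes's theorem}

\subsection{The double of a block}
Let $B$ be a block. Put $\widetilde Y=B(-\infty,\infty)$, and let $Y=\widetilde Y/\Z$ be its compact quotient by the shift. We write $DV$ for the double of a manifold $V$ along its whole boundary.

\begin{lem}\label{double}
$\partial\widetilde Y$ is non-empty and connected, and $DY$ is homeomorphic to $S^1\times S^3$, with universal cover $D\widetilde Y$.
\end{lem}

\begin{proof}
Since $\widetilde Y$ is contractible, $Y$ is homotopy equivalent to a circle. Duality gives
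\[
H_i(\widetilde Y,\partial\widetilde Y)\cong H^{4-i}(Y;\Z[\Z])=0\qquad(i=0,1),
\]
which proves the first assertion. By van Kampen's theorem $D\widetilde Y$ is simply connected, so $\pi_1(DY)=\Z$. Also $\chi(DY)=2\chi(Y)-\chi(\partial Y)=0$. A closed oriented four--manifold with fundamental group $\Z$ and Euler characteristic zero is homeomorphic to $S^1\times S^3$ \cite[Section 10.7]{FQ}.
\end{proof}

\subsection{Proof of Theorem \ref{obstruction}}
Let the given contractible manifold be the interior of $V=K\cup B[0,\infty)$. It embeds in $DV$. Outside a compact set, $DV$ agrees with a half of $D\widetilde Y$. So $DV$ is end-periodic by Lemma \ref{double}. We show that it is homeomorphic to $\R^4$.

The connected manifold $\partial\widetilde Y$ has a free cocompact action of $\Z$, so it has two ends. Therefore $\partial V$ has one end, and exactly one non-compact component. A compact component would be non-zero in $H_3(V)$, since an arc from it to the non-compact component would meet a parallel copy of it once. So $\partial V$ is connected, and $DV$ is simply connected.

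The end of $DV$ is homeomorphic to $S^3\times[0,\infty)$. Hence $DV$ is a punctured closed simply connected topological manifold, and its intersection form is unimodular. The Mayer--Vietoris boundary map $H_2(DV)\to H_1(\partial V)$ is an isomorphism. The reflection $\rho$ of $DV$ fixes $\partial V$ and exchanges the two halves, so it acts on $H_2(DV)$ as $-1$. It also reverses orientation. Thus
\[
\xi\cdot\eta=\rho_*\xi\cdot\rho_*\eta=-\,\xi\cdot\eta\qquad\text{for all }\xi,\eta\in H_2(DV).
\]
The form is both zero and unimodular, so $H_2(DV)=0$. By Freedman's classification $DV$ is homeomorphic to $\R^4$.

Suppose that $DV$ contains a Donaldson $\R^4$ as an open subset $R$. Let $X$ be a simply connected manifold with the same end as $R$ and with a definite form which is not diagonalizable. Choose a locally flat topological ball $A\subset R$ so large that $R\setminus\interior A$ lies in the common open neighborhood of the end. Then $\partial A$ also bounds a compact topological submanifold $A'\subset X$, which is simply connected and carries the form of $X$.

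Replace $A$ by $A'$ in $DV$. The smooth structures agree near $\partial A$, so the result is smooth. It is simply connected and end-periodic, and it has the form of $X$. This contradicts (T).\qed

\begin{rem}
For the manifolds of Theorem \ref{main}(1) the double is still end-periodic, but its form contains $Q\oplus(-Q)$. This is indefinite when $Q\neq0$, so (T) places no restriction on $Q$.
\end{rem}

\end{document}
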